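\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{{\mathbf Z}}
\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\FF{{\mathbf F}}
\def\O{{\mathcal O}}
\def\J{{\mathcal J}}
\def\W{{\mathcal W}}
\def\I{{\mathcal I}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Gr{\operatorname{Gr}}
\def\rk{\operatorname{rk}}

\begin{document}

\title{Gonality Sequences of Curves on $K3$ Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the existence of a $g^r_d$ does not depend on the choice of a
smooth curve in a complete linear system on a $K3$ surface, for all $r$ and
$d$, with exactly three kinds of exceptions. These are the Donagi-Morrison
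example in genus $10$ and two analogous examples in genus $9$. No assumption
is made on the surface, and the linear system need not be ample. We also show
that a complete linear series defining a birational map always deforms with
the curve. Finally, when the surface contains no smooth rational curve, we
compute the gonality sequence from the Picard lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Curves on $K3$ surfaces have played a central role in Brill-Noether theory
since R.~Lazarsfeld's proof of the Gieseker-Petri theorem \cite{laz}. One of
the oldest questions about them is whether a special linear series on one
smooth curve forces a series of the same kind on every linearly equivalent
smooth curve. The series present on a curve $C$ are recorded by its
\textit{gonality sequence} (see \cite{LM})
\[ d_r(C):=\min \{ d \; | \; C \mbox{ carries a } g^r_d \}, \qquad r \geq 1, \]
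so the question is whether this sequence is constant in a linear system.

B.~Saint-Donat \cite{S-D} and M.~Reid \cite{reid} obtained positive answers
for pencils of low degree, and J.~Harris and D.~Mumford conjectured that the
gonality $d_1$ is always constant. R.~Donagi and D.~Morrison \cite{DM} found a
counterexample in genus $10$. It is the only one, as was shown by C.~Ciliberto
and G.~Pareschi \cite{CP} for ample linear systems and by A.~L.~Knutsen
\cite{kn} in general.

For series of higher dimension, M.~Green and R.~Lazarsfeld \cite{GL} proved
that the Clifford index is constant. Donagi and Morrison proposed to explain
all series with negative Brill-Noether number by line bundles on the surface.
M.~Lelli-Chiesa \cite{LC} proved a version of this under additional hypotheses
and showed, with Knutsen, that it fails in general. Recently I.~Shatova
\cite{sha} proved that all smooth sections of a Brill-Noether general $K3$
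surface are Brill-Noether general, and R.~Haburcak \cite{hab} proved the
constancy of the variant of the Clifford index that only takes series with
negative Brill-Noether number into account. As far as we know, the question
has remained open for $d_r$, for each $r \geq 2$.

We answer it for all $r$.

\begin{thm} \label{main}
Let $L$ be a globally generated line bundle on a $K3$ surface $S$, with
$L^2=2g-2>0$. The smooth curves in $|L|$ all have the same gonality sequence
if and only if there is no generically finite morphism $\psi:S \to T$ of
degree two with $L \sim \psi^*(-K_T)$, where
\begin{itemize}
\item[(i)] $T=\PP^2$ (and $g=10$), or
\item[(ii)] $T=\FF_0$ or $\FF_2$ (and $g=9$), or
\item[(iii)] $T=\FF_1$ (and $g=9$).
\end{itemize}
In the cases (i), (ii) and (iii) the numbers $d_1$, $d_2$ and $d_3$,
respectively, are not constant.
\end{thm}

\begin{rem}
Here $\FF_n$ denotes a Hirzebruch surface. All the cases occur, as one sees by
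taking a double cover branched along a smooth curve in $|-2K_T|$. Case (i) is
the Donagi-Morrison example.
\end{rem}

Let $|L|_s$ be the open set of smooth curves in $|L|$, and let $\W^r_d$ be the
reduced scheme of pairs $(C,A)$ with $C \in |L|_s$ and $A \in W^r_d(C)$. For
birational series we obtain a more precise statement, which has no exceptions.

\begin{thm} \label{birational}
Let $C \in |L|_s$, and let $|A|$ be a complete $g^r_d$ mapping $C$
birationally onto its image. Then $(C,A)$ lies on an irreducible component of
$\W^r_d$ that surjects onto $|L|_s$.
\end{thm}

By Theorem \ref{main}, a series exists on all the smooth curves as soon as it
has been constructed on a single one. This leads to the following existence
and non-existence theorem, which reduces to the condition $\rho(g,r,d) \geq 0$
of \cite{laz} when $\Pic S=\ZZ L$.

\begin{prop} \label{criterion}
Assume that $S$ contains no smooth rational curve and that we are not in the
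cases (i)-(iii). Let $r \geq 1$ and $d<g+r$. A smooth curve in $|L|$ carries a
$g^r_d$ if and only if there are a decomposition $L \sim L_1+\cdots+L_k$, with
$k \geq 1$, into nonzero effective divisors, and positive integers $a_i,b_i$,
such that
\[ a_ib_i \leq \tfrac{1}{2}L_i^2+1, \qquad \sum a_i \geq r+1, \qquad
   \sum b_i \geq g-d+r. \]
\end{prop}

Our proofs do not lift linear series to line bundles on $S$. In Section
\ref{coiso} we show that the relevant components of $\W^r_d$ are coisotropic
in the relative Jacobian of $|L|_s$. The fibers of a component that does not
dominate $|L|_s$ are then invariant under translation by an abelian variety.
In Section \ref{nondom} we show that this abelian variety comes from a curve
covered by $C$, which gives Theorem \ref{birational}. In Section \ref{proof}
we extend the covering, in an extremal situation, to a double cover of a
rational surface by $S$, and we identify that surface by adjunction.
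Proposition \ref{criterion} is proved in Section \ref{app}.

Several of the ideas have predecessors. The symplectic geometry of
Brill-Noether loci in moduli spaces of sheaves on $K3$ surfaces was studied by
E.~Markman \cite{mar}, under a minimality assumption on $L$. Hamiltonian flows
along the fibers of a Lagrangian fibration are a standard tool, see for
instance \cite{HO}. Lemma \ref{severi} is a variant of a theorem of Severi on
correspondences (cf.\ \cite{CvdG}), and the way we add series moving in an
abelian variety comes from \cite{AH}.

All varieties are complex, and $S$ and $L$ will always be as in the first
sentence of Theorem \ref{main}.

\section{Preliminaries}
\label{pre}

We write line bundles additively. The \textit{type} of a line bundle $A$ on a
smooth curve $C$ of genus $g$ is the pair $(h^0(A),h^1(A))$, and types are
compared componentwise. For positive integers $a$ and $b$, the curve $C$
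carries a line bundle of type $\geq (a,b)$ if and only if it carries a
$g^{a-1}_{g-1+a-b}$, as one sees by adding and subtracting general points.

We call $A$ \textit{primitive} if both $A$ and $K_C-A$ are globally generated.
Removing a base point from $|A|$ or $|K_C-A|$ increases the type. Hence a
curve with a line bundle of type $\geq (a,b)$ also has a primitive one.

We recall the construction of Lazarsfeld-Mukai bundles. In the usual notation,
the bundle in (a) is the one attached to $K_C-A$.

\begin{prop} \label{lazmuk}
\cite{laz,GL} (a) Let $A$ be a primitive line bundle of type $(a,b)$ on
$C \in |L|_s$, and let $V=H^1(A)$. The universal extension
\begin{equation} \label{eq:lm}
0 \to V \otimes \O_S \to E \to A \to 0
\end{equation}
defines a globally generated vector bundle $E=E_A$ of rank $b$, with
$\det E=L$, $h^0(E)=a+b$ and $h^1(E)=h^2(E)=0$.

(b) Conversely, let $E$ be any vector bundle with these properties, and put
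$W=H^0(E)$. The subspaces $V \in \Gr(b,W)$ for which $V \otimes \O_S \to E$
degenerates along a smooth divisor $C_V \in |L|$ form a dense open set. For
such $V$ the cokernel $A_V$ is a primitive line bundle of type $(a,b)$ on
$C_V$, and $E_{A_V} \simeq E$.
\end{prop}

In the situation of (b), let $W_x \subset W$ be the $a$-dimensional space of
sections vanishing at $x \in S$. We have $H^0(A_V)=W/V$ and
$H^0(K_{C_V}-A_V)=V^*$, and the morphisms defined by $|A_V|$ and
$|K_{C_V}-A_V|$ send $x \in C_V$ to
\begin{equation} \label{eq:maps}
\mbox{the hyperplane } V+W_x \subset W \quad \mbox{and} \quad
\mbox{the line } V \cap W_x \subset V,
\end{equation}
respectively. Let $X=\PP(E)$ be the bundle of one-dimensional quotients of
$E$, and let
\[ \varphi: X \longrightarrow \PP(W) \]
be the natural morphism to the space of hyperplanes in $W$. The locus
$\{ u \in X \; | \; V \subset \varphi(u) \}$ projects isomorphically onto
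$C_V$, and we identify the two curves. The restriction of $\varphi$ to $C_V$
is then the morphism defined by $|A_V|$.

For a coherent sheaf $F$ on $S$, Serre duality gives a nondegenerate
alternating form
$\langle \alpha,\beta \rangle=\operatorname{tr}(\alpha \circ \beta)$ on
$\Ext^1(F,F)$. A subspace of a symplectic vector space is \textit{coisotropic}
if it contains its orthogonal complement. A subvariety of a symplectic variety
is coisotropic if its tangent spaces at smooth points are.

\begin{prop} \label{mukai}
\cite{muk} Let $p:\J^d \to |L|_s$ be the relative Picard variety of degree
$d$. It is smooth, with tangent space $\Ext^1_S(A,A)$ at $(C,A)$. The forms
above define a holomorphic symplectic form on $\J^d$, for which the fibers of
$p$ are Lagrangian.
\end{prop}

Since $\W^r_d$ is closed in $\J^d$, it is proper over $|L|_s$. In particular,
its dominant components surject onto $|L|_s$.

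Next, consider an exact sequence $0 \to F' \to F \to F'' \to 0$ of coherent
sheaves on $S$, with class $\varepsilon$, and let $\Ext^1_-$ be the space of
its first order deformations. An element $\xi \in \Ext^1_-$ induces first
order deformations $\xi'$, $\bar{\xi}$ and $\xi''$ of $F'$, $F$ and $F''$.

\begin{lemma} \label{filtered}
There are exact sequences
\begin{gather}
\Hom(F',F'') \to \Ext^1_- \to \Ext^1(F,F) \to \Ext^1(F',F''), \label{eq:f1} \\
\Ext^1(F'',F') \to \Ext^1_- \to \Ext^1(F',F') \oplus \Ext^1(F'',F'')
\to \Ext^2(F'',F'). \label{eq:f2}
\end{gather}
The last map in \eqref{eq:f1} is Serre dual to the natural map
$\Ext^1(F'',F') \to \Ext^1(F,F)$, and the last map in \eqref{eq:f2} is given
on each summand by composition with $\pm \varepsilon$. Moreover,
\begin{equation} \label{eq:f3}
\langle \bar{\xi},\bar{\eta} \rangle = \langle \xi',\eta' \rangle +
\langle \xi'',\eta'' \rangle \quad \mbox{for all } \xi,\eta \in \Ext^1_-.
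\end{equation}
\end{lemma}

\begin{proof}
Choose compatible locally free resolutions of the three sheaves. Then
$\Ext^1_-$ is the first hypercohomology group of the complex of block
triangular endomorphisms, and the two sequences are the associated long exact
sequences (see \cite[App.~2.A]{HL}). Formula \eqref{eq:f3} holds because the
trace of a product of block triangular matrices only involves their diagonal
blocks.
\end{proof}

We will need one result on the singularities of deformation spaces.

\begin{prop} \label{formal}
Let $Q$ be a Gieseker stable sheaf on $S$, with respect to any polarization,
and let $m \geq 1$. Then the formal versal deformation space of
$Q^{\oplus m}$ is generically reduced.
\end{prop}

\begin{proof}
Put $2n=\dim \Ext^1(Q,Q)$. By \cite{BZ}, the differential graded algebra
$R\Hom(F,F)$ is formal for every polystable sheaf $F$ on $S$. The deformation
space is therefore the completion at the origin of the scheme of $2n$-tuples
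of $m \times m$ matrices satisfying $\sum_{i=1}^n [X_i,Y_i]=0$. For $n=0$ this
is a point. For $n=1$ it is irreducible by \cite{MT}, and it is smooth where
$X_1$ has distinct eigenvalues. For $n \geq 2$ it is reduced by
\cite[Thm.~1.2]{CB}.
\end{proof}

\section{Brill-Noether loci in the relative Jacobian}
\label{coiso}

The bundles $E_A$ need not be simple, and their deformations may be
obstructed. We first show that, after a small deformation, enough of them are
unobstructed.

For a torsion free sheaf $F$ on $S$, let $I(F) \subset \Ext^1(F,F)$ be the
span of the Kodaira-Spencer classes of all flat deformations of $F$ over
smooth pointed varieties. We call $F$ \textit{good} if $I(F)$ is coisotropic.

\begin{lemma} \label{good}
Every torsion free sheaf $F$ on $S$ belongs to a flat family, over a smooth
irreducible variety, whose general member is good.
\end{lemma}

\begin{proof}
We use induction on the rank. Assume first that there is an exact sequence
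\begin{equation} \label{eq:pair}
0 \to F' \to F \to F'' \to 0, \qquad \Hom(F',F'')=0,
\end{equation}
with $F'$ and $F''$ nonzero and torsion free. Then $\Ext^2(F'',F')=0$. Given
flat deformations of $F'$ and $F''$ over a common base, the relative $\Ext^1$
therefore commutes with base change near the origin, and the sequence
\eqref{eq:pair} deforms along with them. We apply this to the two families
given by induction, over the product of their bases. As the vanishing in
\eqref{eq:pair} is an open condition, it remains to show that $F$ is good if
$F'$ and $F''$ are.

By what we just said, every element of $I(F') \oplus I(F'')$ is of the form
$(\eta',\eta'')$, with $\eta \in \Ext^1_-$ and $\bar{\eta} \in I(F)$. Varying
the extension class, we see that $I(F)$ also contains the image $N$ of
$\Ext^1(F'',F')$. Let $\alpha \in I(F)^{\perp}$. Since $\alpha$ is orthogonal
to $N$, we have $\alpha=\bar{\xi}$ for some $\xi \in \Ext^1_-$, by
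\eqref{eq:f1}. By \eqref{eq:f3}, the pair $(\xi',\xi'')$ is orthogonal to
$I(F') \oplus I(F'')$, so it belongs to this space. Choose $\eta$ as above
with $(\eta',\eta'')=(\xi',\xi'')$. Then $\alpha-\bar{\eta} \in N$ by
\eqref{eq:f2}, whence $\alpha \in I(F)$.

Assume now that there is no sequence \eqref{eq:pair}, and fix a polarization.
Then $F$ is Gieseker semistable, as we could otherwise take $F'$ to be the
maximal destabilizing subsheaf. Let $Q \subset F$ be a stable subsheaf with
the same reduced Hilbert polynomial, and let $F'$ be a maximal subsheaf that
is an iterated extension of copies of $Q$. Then $F/F'$ is torsion free and
$\Hom(F',F/F')=0$, so $F'=F$. Thus the graded sheaf of $F$ is $Q^{\oplus m}$.

Let $R$ be the usual open subset of a Quot scheme parametrizing the semistable
sheaves with the Hilbert polynomial of $F$. Its universal family is versal at
every point. An irreducible component $R'$ containing $F$ is invariant under
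the general linear group acting on $R$, so it also contains $Q^{\oplus m}$,
which lies in the closure of the orbit of $F$. By Proposition \ref{formal},
$R$ is smooth at the general point of $R'$. The sheaf $F_1$ at such a point
satisfies $I(F_1)=\Ext^1(F_1,F_1)$, so a desingularization of $R'$ carries the
required family.
\end{proof}

We call an irreducible component $Z$ of $\W^r_d$ \textit{primitive of type
$(a,b)$} if $a=r+1$ and its general member is primitive of type $(a,b)$.

\begin{prop} \label{coisotropic}
Every primitive component $Z$ of $\W^r_d$ is coisotropic in $\J^d$.
\end{prop}

\begin{proof}
Let $Z^{\circ} \subset Z$ be the dense open set of smooth points $z=(C,A)$ of
$\W^r_d$ at which $A$ is primitive of type $(a,b)$. Take $z \in Z^{\circ}$ and
put $E=E_A$. As $h^1(E)=0$, the sections in $V$ extend locally to any flat
deformation of $E$ over a smooth base, so the sequence \eqref{eq:lm} deforms
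with $E$. By Proposition \ref{lazmuk}(b), the cokernels define a morphism from
a neighborhood of the origin to $Z^{\circ}$. By Lemma \ref{good}, the points
$z$ with $E_A$ good are therefore dense in $Z^{\circ}$. It suffices to show
that $T_zZ$ is coisotropic at these points.

We apply Lemma \ref{filtered} to \eqref{eq:lm}, noting that
$\Ext^1(\O_S,\O_S)=0$. Let $I_- \subset \Ext^1_-$ be the span of the classes
of the deformations of \eqref{eq:lm} over smooth pointed varieties. We have
just seen that $\eta \mapsto \bar{\eta}$ maps $I_-$ onto $I(E)$, and that
$\eta \mapsto \eta''$ maps $I_-$ into $T_zZ$. Moving $V$ inside $W=H^0(E)$
shows that $I_-$ contains the image of
\[ \Hom(V \otimes \O_S,A)=\Hom(V,W/V). \]
In particular $h \circ \varepsilon \in T_zZ$ for all $h$ in this space.

Let $\beta \in (T_zZ)^{\perp}$. It is orthogonal to all
$h \circ \varepsilon$, so $\varepsilon \circ \beta=0$ by Serre duality, and
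$\beta=\xi''$ for some $\xi \in \Ext^1_-$ by \eqref{eq:f2}. By \eqref{eq:f3}
we have $\bar{\xi} \in I(E)^{\perp} \subset I(E)$. Now \eqref{eq:f1} gives
$\xi \in I_-$, whence $\beta \in T_zZ$.
\end{proof}

For $C \in p(Z)$, let $Z_C \subset \Pic^d C$ be the fiber of $Z$, and let
$P_C \subset J(C)$ be the identity component of the group of translations
preserving $Z_C$. The $P_C$ form an abelian scheme over a dense open subset of
$p(Z)$.

\begin{cor} \label{abelian}
If a primitive component $Z$ does not dominate $|L|_s$, then $0<\dim P_C<g$
for general $C \in p(Z)$.
\end{cor}

\begin{proof}
Near a smooth point $C$ of $p(Z)$, choose a holomorphic function $f$ on
$|L|_s$ that vanishes on $p(Z)$ and has $df \neq 0$. The Hamiltonian vector
field of $f \circ p$ is tangent to the fibers of $p$ by Proposition
\ref{mukai}, and tangent to $Z$ by Proposition \ref{coisotropic}. On the torus
$\Pic^d C$ it is a nonzero constant field, so its flow is a one-parameter
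group of translations preserving $Z_C$. Hence $\dim P_C>0$. A general line
bundle of degree $d$ has $h^0=0$ or $h^1=0$, so $Z_C \neq \Pic^d C$ and
$\dim P_C<g$.
\end{proof}

\section{The case of a non-dominant component}
\label{nondom}

The abelian varieties $P_C$ depend rationally on $C$, and this restricts them
severely. Let $E$ be as in Proposition \ref{lazmuk}(b), with $a \geq 2$. Let
$k$ be the function field of $G=\Gr(b,W)$ and let $C_k$ be the generic member
of the family of curves $C_V$. Denote by $\pi:C_k \to \Gamma_k$ the morphism
onto the normalization of $\varphi(C_k)$.

\begin{lemma} \label{severi}
If $P \subset J(C_k)$ is an abelian subvariety defined over $k$, then
$\pi_*P$ is either $0$ or $J(\Gamma_k)$.
\end{lemma}

\begin{proof}
Consider
\[ \I=\{ (V,u,v) \in G \times X \times X \; | \; \varphi(u) \neq \varphi(v),
   \; V \subset \varphi(u) \cap \varphi(v) \}. \]
This is the Grassmann bundle of a vector bundle over an open subset of
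$X \times X$. As $H^1(\O_X)=0$, the group $\Pic \I$ is generated by pullbacks
from $G$ and from the two copies of $X$. The generic fiber of $\I \to G$ is
the complement in $C_k \times C_k$ of $C_k \times_{\Gamma_k} C_k$ and a finite
set. Since $\I$ is smooth, $\Pic \I$ surjects onto the Picard group of this
fiber. It follows that $\Pic (C_k \times C_k)$ is generated by pullbacks from
the factors and by the irreducible components of $C_k \times_{\Gamma_k} C_k$.

Viewed as correspondences, the pullbacks act as zero on $J(C_k)$. Each of the
components sends a point $x$ to a divisor supported on $\pi^{-1}(\pi(x))$.
Every endomorphism $e$ induced by a line bundle on $C_k \times C_k$ therefore
satisfies $\pi_* \circ e=m\pi_*$ for some integer $m$.

By Poincar\'e's reducibility theorem, $P$ is the image of an endomorphism $e$
defined over $k$. After replacing $e$ by a positive multiple, we may assume
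that it is induced by a line bundle on $C_k \times C_k$. Then $\pi_*P=0$ if
$m=0$, and $\pi_*P=J(\Gamma_k)$ otherwise.
\end{proof}

\begin{prop} \label{cover}
Let $Z$ be a primitive component of $\W^r_d$ of type $(a,b)$, with $a \geq 3$,
that does not dominate $|L|_s$. Let $(C,A) \in Z$ be general, and let
$\pi:C \to \Gamma$ be the morphism onto the normalization of the image of $C$
under $|A|$. Write $\delta=\deg \pi$ and $\gamma=g(\Gamma)$. Then
\begin{itemize}
\item[(a)] $\gamma \geq 1$, $\delta \geq 2$ and $P_C=\pi^*J(\Gamma)$,
\item[(b)] $A=\pi^*A_0$, where $A_0$ is nonspecial of degree $a+\gamma-1$,
\item[(c)] up to an isomorphism of $\Gamma$, the map $\pi$ is determined by
$P_C$.
\end{itemize}
\end{prop}

\begin{proof}
We shrink $Z^{\circ}$ so that the maps $\pi$ form an algebraic family with
constant $\delta$ and $\gamma$, and so that the $P_C$ form an abelian scheme
and satisfy Corollary \ref{abelian}. Fix $(C,A) \in Z^{\circ}$ and put
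$P=P_C$. Then $(C,A+t) \in Z^{\circ}$ for all $t$ in a dense open subset
$P^{\circ} \subset P$ containing $0$.

Suppose that $\gamma=0$. For $t \in P^{\circ}$ we then have $A+t=(a-1)R_t$
with $R_t \in W^1_{\delta}(C)$. The $R_t$ lie in finitely many translates of
$P$ and are dense in one of them, which is thus contained in
$W^1_{\delta}(C)$. Let $R=R_t$ belong to this translate. The system $|2R|$
contains all divisors $D_1+D_2$ with $D_1 \in |R+t'|$, $D_2 \in |R-t'|$ and
$t' \in P$. Since a divisor has only finitely many subdivisors,
$\dim |2R| \geq 2+\dim P \geq 3$. Each further copy of $R$ raises the
dimension by at least one, so $h^0((a-1)R) \geq a+1$, a contradiction.

Hence $\gamma \geq 1$. By the theorem of de Franchis and the countability of
the set of abelian subvarieties of $J(C)$, the field $\CC(C)$ has only
countably many subfields of positive genus. As $P^{\circ}$ is connected, the
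maps attached to the line bundles $A+t$ must all coincide with $\pi$. Thus
\begin{equation} \label{eq:pull}
A+t=\pi^*A_t \quad \mbox{with} \quad h^0(A_t)=a, \qquad \mbox{for all }
t \in P^{\circ}.
\end{equation}
In particular $P \subset \pi^*J(\Gamma)$, and this holds at every point of
$Z^{\circ}$.

Now let $E=E_A$. The rational map $V \mapsto (C_V,A_V)$ from $G$ to $\W^r_d$
takes the value $(C,A)$, which lies on no component other than $Z$. It
therefore sends the generic point of $G$ into $Z^{\circ}$. We obtain an
abelian subvariety of $\pi^*J(\Gamma_k)$ of dimension $\dim P>0$, defined over
$k$. Since $\pi_*$ is finite on $\pi^*J(\Gamma_k)$, Lemma \ref{severi} gives
$\dim P=\gamma$. So $P=\pi^*J(\Gamma)$, and $\delta \geq 2$ because
$\dim P<g$. This proves (a).

By (a), the line bundles $A_t$ in \eqref{eq:pull} are dense in
$\Pic^{d/\delta} \Gamma$. A general line bundle of degree $d/\delta$ thus has
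exactly $a$ sections, so $d/\delta=a+\gamma-1$, and (b) follows.

If $\pi$ factors through an \'etale cover of $\Gamma$ of degree $n$, then
Riemann-Roch on that cover gives $a=h^0(A) \geq n\chi(A_0)=na$, whence $n=1$.
By \cite[Prop.~11.4.3]{BL}, it follows that $\pi^*:J(\Gamma) \to P$ is an
isomorphism. The homomorphism $J(C) \to P^{\vee}$ dual to the inclusion of $P$
is thereby identified with $\pi_*$. So $\pi$ is the map from $C$ onto its
image in $P^{\vee}$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
If $h^1(A)=0$, then $\W^r_d=\J^d$, so assume that $h^1(A)>0$. Note that
$r \geq 2$.

If $A$ is primitive, then so is any component of $\W^r_d$ through $(C,A)$, and
its general member defines a birational map. By Proposition \ref{cover}(a),
the component is dominant.

In general, let $D_1$ be the base divisor of $|A|$ and $D_2$ that of
$|K_C-A+D_1|$, and put $A'=A-D_1+D_2$. Then $h^0(A')=h^0(A-D_1)+\deg D_2$, so
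$A'$ is primitive and defines a birational map. Hence $(C,A')$ lies on a
dominant component $Z'$ of its Brill-Noether locus. Consider the pairs
$(C',B+D'_1-D'_2)$, where $(C',B) \in Z'$ and the $D'_i$ are effective
divisors on $C'$ of degree $\deg D_i$. They form an irreducible subset of
$\W^r_d$ that contains $(C,A)$ and dominates $|L|_s$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

Assume that the gonality sequence is not constant on $|L|_s$. Then there are
positive integers $a$ and $b$ such that some curve in $|L|_s$ carries a line
bundle of type $\geq (a,b)$, while the general one does not. By Clifford's
theorem we can choose such a pair with $a+b$ maximal. Then
\begin{itemize}
\item[$(*)$] every line bundle of type $\geq (a,b)$ on a curve in $|L|_s$ has
type exactly $(a,b)$, and is therefore primitive.
\end{itemize}

By residuation we may assume that $a \geq b$. The existence theorem of
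Brill-Noether theory \cite[Ch.~V]{ACGH} gives $ab>g$, and as $a \leq g$ we
have $b \geq 2$. If $a=b=2$, then $g=3$ and we are dealing with a $g^1_2$. But
one smooth curve in $|L|$ is hyperelliptic only if all of them are \cite{S-D}.
Hence $a \geq 3$.

Put $d=g-1+a-b$ and let $Z$ be a component of $\W^{a-1}_d$. It is primitive
and not dominant, and we use the notation of Proposition \ref{cover} for its
general member $(C,A)$.

\begin{lemma} \label{double}
We have $\delta=2$, and the morphism defined by $|K_C-A|$ factors through
$\pi$.
\end{lemma}

\begin{proof}
If $b=2$, then $g<2a$, so $\delta a \leq d=g-3+a<3a$ and $\delta=2$.

If $b \geq 3$, then Proposition \ref{cover} also applies to the component
formed by the pairs $(C,K_C-A)$. It has the same $P_C$, and hence the same
$\pi$. So $K_C-A=\pi^*B_0$ with $\deg B_0=b+\gamma-1$. Put $K_0=A_0+B_0$. For
\textit{every} $A_1 \in \Pic^{a+\gamma-1} \Gamma$ we have $h^0(A_1) \geq a$
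and $h^0(K_0-A_1) \geq b$. By $(*)$, both $A_1$ and $K_0-A_1$ are nonspecial,
and
\begin{equation} \label{eq:all}
H^0(\pi^*A_1)=H^0(A_1), \qquad H^1(\pi^*A_1)=H^0(K_0-A_1)^*.
\end{equation}
Let $\mathcal{A}$ be a Poincar\'e bundle on
$\Gamma \times \Pic^{a+\gamma-1} \Gamma$, normalized at a point of $\Gamma$.
Write $q$ for the projections onto $\Pic^{a+\gamma-1} \Gamma$ and $\theta$ for
the theta class. The Grothendieck-Riemann-Roch computation in
\cite[Ch.~VIII, \S 2]{ACGH}, on $\Gamma$ and on $C$, gives
\[ c_1(Rq_*\mathcal{A})=c_1(Rq_*(K_0 \otimes \mathcal{A}^{-1}))=-\theta,
   \qquad c_1(Rq_*\pi^*\mathcal{A})=-\delta\theta. \]
By \eqref{eq:all} and relative duality, we have
$q_*\pi^*\mathcal{A} \simeq q_*\mathcal{A}$ and
$R^1q_*\pi^*\mathcal{A} \simeq (q_*(K_0 \otimes \mathcal{A}^{-1}))^*$. Hence
$-\delta\theta=-\theta-\theta$, and again $\delta=2$.

In both cases $\pi_*A$ is the direct sum of $A_0$ and a line bundle. By
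duality, $\pi_*(K_C-A)$ is the direct sum of $K_{\Gamma}-A_0$ and a line
bundle. As $A_0$ is nonspecial, all sections of $K_C-A$ come from the latter,
so their ratios are functions on $\Gamma$.
\end{proof}

From $d=2(a+\gamma-1)$ we now get
\begin{equation} \label{eq:genus}
g-1=a+b+2\gamma-2.
\end{equation}

\begin{lemma} \label{involution}
There are a double cover $\psi:S \to Y$ of a smooth rational surface and a
globally generated line bundle $D$ on $Y$ such that
\[ L \sim \psi^*D, \qquad D^2=a+b+2\gamma-2, \qquad K_Y.D=-(a+b). \]
The smooth curves in $|D|$ have genus $\gamma$, and $\gamma \leq b$.
\end{lemma}

\begin{proof}
Let $E=E_A$. Lemma \ref{double} holds for $(C_V,A_V)$ when $V \in \Gr(b,W)$ is
general. Let $u \in X$ be a general point, lying over $x \in S$, and let $V$
be a general $b$-dimensional subspace of the hyperplane $\varphi(u)$. Then
$(V,u)$ is a general point of the incidence variety, that is, $u$ is a general
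point of a general curve $C_V$. The fiber $\varphi^{-1}(\varphi(u))$ is
contained in $C_V$, so it consists of $u$ and one other point $u'$. The image
$x' \in S$ of $u'$ is different from $x$ and does not depend on $V$.

By Lemma \ref{double} and \eqref{eq:maps}, we have
$V \cap W_x=V \cap W_{x'}$. As $V$ varies in $\varphi(u)$, the line
$V \cap W_x$ is a general line in $W_x$. Therefore $W_x=W_{x'}$. Conversely,
if $W_y=W_x$, then $\varphi^{-1}(\varphi(u))$ contains a point over $y$. So
the morphism
\[ \kappa:S \longrightarrow \Gr(a,W), \qquad x \longmapsto W_x, \]
is generically two-to-one onto its image. Its covering involution $\iota$ is
an automorphism, since $S$ is a $K3$ surface. Let $\psi:S \to Y=S/\iota$ be
the quotient, and let $D$ be the pullback to $Y$ of the Pl\"ucker bundle. Then
$L \sim \psi^*D$ and $D^2=g-1$. A general $C_V$ is the preimage of a Schubert
divisor, so it is the pullback of a curve in $|D|$. The involution $\iota$
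exchanges the sheets of $\pi$ on $C_V$, so this curve has genus $\gamma$.

If $\iota$ had only finitely many fixed points, a general $C_V$ would avoid
them and we would get $g-1=2\gamma-2$, contradicting \eqref{eq:genus}. Thus
$\iota$ is non-symplectic and $Y$ is smooth. Adjunction and \eqref{eq:genus}
give $K_Y.D=-(a+b)<0$. As $D$ is nef and $h^1(\O_Y)=0$, the surface $Y$ is
rational.

Finally, if $b<\gamma$, then $\Gamma$ carries a special line bundle $B_1$ of
degree $b+\gamma-1$, and $h^0(B_1) \geq b+1$. Then $K_C-\pi^*B_1$ has degree
$d$ and type $\geq (a+1,b+1)$, which contradicts $(*)$.
\end{proof}

The general curve in $|L|$ is not a double cover under $\psi$, but it does
contain some fibers of $\psi$. We use them to construct linear series.

\begin{lemma} \label{noN}
There is no line bundle $N$ on $Y$ with $h^1(-N)=0$ and
\begin{equation} \label{eq:interval}
b-\gamma+1 \leq D.N \leq b+\gamma-1.
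\end{equation}
\end{lemma}

\begin{proof}
We have $\psi_*\O_S=\O_Y \oplus \O_Y(K_Y)$. So a general curve $C' \in |L|$
has an equation $\psi^*s+w\,\psi^*t=0$, where $s \in H^0(D)$ and
$t \in H^0(K_Y+D)$ are general and $w$ defines the ramification curve. The
curve $\Gamma'=\{s=0\}$ is smooth of genus $\gamma \geq 1$, and
$H^0(K_Y+D) \simeq H^0(K_{\Gamma'})$. Hence $t$ vanishes at $2\gamma-2$
distinct points $y_j$ of $\Gamma'$, none of them on the branch curve. Both
points of each $\psi^{-1}(y_j)$ lie on $C'$.

Suppose that $N$ exists, and put $n=b+\gamma-1-D.N$, so that
$0 \leq n \leq 2\gamma-2$. Then $D.(D-N)=a+\gamma-1+n$. Since $h^1(-N)=0$, we
get
\[ h^0(D-N) \geq h^0(\O_{\Gamma'}(D-N)) \geq a+n. \]
We have $D.N>0$ because $\gamma \leq b$, so $h^0(-\psi^*N)=0$, and these
sections remain independent on $C'$. Vanishing at $y_1,\dots,y_n$ imposes at
most $n$ conditions on them. Therefore the line bundle
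\[ \O_{C'}\Big(\psi^*(D-N)-\sum_{j=1}^n \psi^{-1}(y_j)\Big) \]
has at least $a$ sections. Its degree is $2(a+\gamma-1)=d$, so the general
curve in $|L|$ carries a line bundle of type $\geq (a,b)$. This contradicts
the choice of $a$ and $b$.
\end{proof}

We can now identify the surface. Let $Y \to T$ be obtained by successively
contracting $(-1)$-curves of $D$-degree zero until there are none left. Then
$D$ is the pullback of a nef and big line bundle on $T$, again denoted by $D$.
The numbers $D^2$ and $K.D$ are unchanged, and Lemma \ref{noN} holds on $T$,
since pulling back preserves cohomology. Put $M=K_T+D$. Kawamata-Viehweg
vanishing gives $h^0(M)=\gamma>0$. A curve with negative $M$-degree would thus
have negative self-intersection, and would be a $(-1)$-curve of $D$-degree
zero. So $M$ is nef, and
\[ M.D=2\gamma-2, \qquad 0 \leq M^2=K_T^2-(a+b)+2\gamma-2. \]
As $K_T^2 \leq 9$ and $a \geq b$, it follows that
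\begin{equation} \label{eq:bound}
\gamma \leq b \leq \gamma+3.
\end{equation}
There are three possibilities.

\begin{itemize}
\item[(a)] $\gamma \geq 2$ and $M^2>0$. The Hodge index theorem gives
$(2\gamma-2)^2 \geq D^2 \geq 2\gamma+3$, so $\gamma \geq 3$. By
\eqref{eq:bound} we have $\gamma \leq b \leq 3\gamma-3$, so $N=M$ satisfies
\eqref{eq:interval}. Since $M$ is nef and big, $h^1(-M)=0$, and this
contradicts Lemma \ref{noN}.

\item[(b)] $\gamma \geq 2$ and $M^2=0$. Let $F$ be an irreducible component of
a general member of the moving part of $|M|$. Then $M.F=0$, so by the Hodge
index theorem $F^2=0$ and $M$ is numerically a multiple of $F$. From
$K_T.F=-D.F<0$ we see that $F$ is a fiber of a ruling of $T$, that $D.F=2$,
and that $M \equiv (\gamma-1)F$. The ruling has a section $\sigma$ with
$\sigma^2 \leq 0$, and
\[ D.\sigma=M.\sigma-K_T.\sigma=\gamma+1+\sigma^2 \leq b+\gamma-1. \]
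The interval \eqref{eq:interval} contains at least three integers, so
$N=\sigma+jF$ satisfies \eqref{eq:interval} for some $j \geq 0$. As $|N|$
contains a reduced connected curve, $h^1(-N)=0$, and we contradict Lemma
\ref{noN} again.

\item[(c)] $\gamma=1$. Then $M.D=0$, so $M=0$ by the Hodge index theorem. Thus
$D=-K_T$, and $T$ is a weak del Pezzo surface of degree $a+b$. Suppose that
$a+b \leq 7$. Then $b \in \{2,3\}$, and $T$ is an iterated blow-up of $\PP^2$.
The strict transform of a general line has degree $3$, and that of a general
line through one of the blown-up points has degree $2$. One of them
contradicts Lemma \ref{noN}. Hence $K_T^2 \geq 8$, and $T$ is $\PP^2$,
$\FF_0$, $\FF_1$ or $\FF_2$.
\end{itemize}
The composition $S \to Y \to T$ is therefore as in one of the cases (i)-(iii)
of the theorem.

\medskip

For the converse, let $\psi:S \to T$ be as in (i)-(iii). Then $g=K_T^2+1$. The
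pullback of a general curve in $|-K_T|$ is a smooth double cover of an
elliptic curve, so it satisfies $d_r \leq 2r+2$ for all $r$. We show that a
general $C \in |L|$ violates this inequality for $r=1,2,3$, respectively.

Since $h^0(L)=g+1>h^0(-K_T)$, the covering involution acts nontrivially on
$|L|$. So $\psi$ maps $C$ birationally onto a curve in $|-2K_T|$. That curve
has arithmetic genus $g$, and is therefore isomorphic to $C$. In case (i), $C$
is a smooth plane sextic and $d_1(C)=5$. In the other two cases we use the
classical fact that $2n+1$ distinct points of a projective space impose
independent conditions on forms of degree $n$, unless $n+2$ of them are
collinear.

In case (ii), $C$ is the complete intersection of a quadric and a quartic in
$\PP^3$, and $K_C=\O_C(2)$. Suppose that $C$ has a $g^2_6$. After replacing
its base points by general points, we find six distinct points of $C$ imposing
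at most four conditions on quadrics. No line contains more than four of them,
so five of them can be chosen with no four collinear. This is a contradiction,
so $d_2(C)>6$.

In case (iii), $C$ is the normalization of a plane sextic with one double
point $o$, and $|K_C|$ is cut out by the cubics through $o$. In the same way,
a $g^3_8$ would give eight distinct smooth points of the sextic which,
together with $o$, impose at most six conditions on cubics. No line contains
more than six of these nine points. If two lines contain at least five each,
then they contain exactly five each, share one of them, and account for all
nine. So seven of the points can be chosen with no five collinear. This is a
contradiction, so $d_3(C)>8$.

The proof of Theorem \ref{main} is complete.

\section{Application to $K3$ surfaces without smooth rational curves}
\label{app}

Assume that $S$ contains no smooth rational curve. By \cite{S-D}, every
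nonzero effective divisor $H$ on $S$ then moves without base points. Either
$H^2>0$, the general member of $|H|$ is a smooth irreducible curve and
$h^0(H)=\frac{1}{2}H^2+2$, or $H \sim m\Sigma$ for an elliptic curve $\Sigma$
and $h^0(H)=m+1$.

\begin{proof}[Proof of Proposition \ref{criterion}]
Suppose that a decomposition is given. If $L_i^2>0$, a smooth curve in $|L_i|$
has genus at least $a_ib_i$. By the existence theorem it carries a primitive
line bundle of type $\geq (a_i,b_i)$, and we let $E_i$ be the associated
vector bundle. If $L_i \sim m\Sigma$, then $a_i=b_i=1$, and we put
$E_i=\O_S(\Sigma)^{\oplus m}$. Proposition \ref{lazmuk}(b), applied to
$\bigoplus E_i$, gives a curve in $|L|_s$ with a line bundle of type
$\geq (\sum a_i,\sum b_i)$, and hence with a $g^r_d$. By Theorem \ref{main},
every curve in $|L|_s$ has one.

For the other direction we use an argument of K.~Paranjape and S.~Ramanan
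\cite{PR}. Let $F \neq 0$ be a torsion free sheaf with $\Hom(F,\O_S)=0$,
generated by a subspace $W \subset H^0(F)$. We claim that there are line
bundles $L_i$ and positive integers $a_i,b_i$ with
\[ \det F \sim \sum L_i, \quad h^0(L_i)>a_ib_i, \quad \sum b_i=\rk F, \quad
   \sum (a_i+b_i)=\dim W. \]
Since $F$ is not trivial, $\dim W>\rk F$. Let $F_1 \subset F$ be a saturated
subsheaf of minimal rank $b_1$ such that $W_1=W \cap H^0(F_1)$ has dimension
$a_1+b_1>b_1$. By minimality, any $b_1$ independent elements of $W_1$ are
independent at the generic point. The kernel of
$\bigwedge^{b_1} W_1 \to H^0(\det F_1)$ therefore contains no nonzero
decomposable vector, and
\[ h^0(\det F_1)>\dim \Gr(b_1,W_1)=a_1b_1. \]
The claim follows by induction, applied to $F/F_1$ and $W/W_1$.

If a curve in $|L|_s$ carries a $g^r_d$, it carries a primitive line bundle
$A$ of type $\geq (r+1,g-d+r)$. We apply the claim to $E_A$ and $H^0(E_A)$. If
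$L_i^2>0$, we get $a_ib_i \leq \frac{1}{2}L_i^2+1$. If $L_i \sim m\Sigma$,
then $m \geq a_ib_i$, and we replace $L_i$ by $m$ copies of $\Sigma$, each
with the pair of integers $(1,1)$.
\end{proof}

\begin{rem}
The assumption on rational curves cannot be dropped. In the examples of
\cite[Thm.~4.3]{ELMS} one has $L \sim H+(H+R)$, where $R$ is a smooth rational
curve and $H^2=(H+R)^2=2m-2$. The criterion would predict a $g^1_{2m-1}$, but
the gonality is $2m$.
\end{rem}

Of the exceptions in Theorem \ref{main}, only (i) is possible in Picard number
one. In that situation Proposition \ref{criterion} reads as follows.

\begin{cor}
Let $\Pic S=\ZZ H$ with $H$ ample and $H^2=2m$. Let $C$ be any smooth curve in
$|nH|$, with $(m,n) \neq (1,3)$, and let $g=mn^2+1$ be its genus. For
$1 \leq r<g$ we have
\[ d_r(C)=g+r-\max \sum_i \Big\lfloor \frac{mn_i^2+1}{a_i} \Big\rfloor, \]
where the maximum is taken over all finite sequences of pairs of positive
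integers $(n_i,a_i)$ with $\sum n_i=n$, $\sum a_i \geq r+1$ and
$a_i \leq mn_i^2+1$.
\end{cor}

For example, every smooth curve cut out by a cubic on a quartic surface of
Picard number one has $(d_1,\dots,d_5)=(8,11,12,16,19)$.

\begin{thebibliography}{99}

\bibitem{AH} D.~Abramovich and J.~Harris, \textit{Abelian varieties and curves
in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris,
\textit{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{BL} C.~Birkenhake and H.~Lange, \textit{Complex abelian varieties},
second edition, Springer, 2004.

\bibitem{BZ} N.~Budur and Z.~Zhang, \textit{Formality conjecture for $K3$
surfaces}, Compos. Math. \textbf{155} (2019), 902--911.

\bibitem{CvdG} C.~Ciliberto and G.~van der Geer, \textit{On the Jacobian of a
hyperplane section of a surface}, Lecture Notes in Math. \textbf{1515},
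Springer, 1992, 33--40.

\bibitem{CP} C.~Ciliberto and G.~Pareschi, \textit{Pencils of minimal degree
on curves on a $K3$ surface}, J. Reine Angew. Math. \textbf{460} (1995),
15--36.

\bibitem{CB} W.~Crawley-Boevey, \textit{Geometry of the moment map for
representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{DM} R.~Donagi and D.~R.~Morrison, \textit{Linear systems on
$K3$-sections}, J. Differential Geom. \textbf{29} (1989), 49--64.

\bibitem{ELMS} D.~Eisenbud, H.~Lange, G.~Martens and F.-O.~Schreyer,
\textit{The Clifford dimension of a projective curve}, Compositio Math.
\textbf{72} (1989), 173--204.

\bibitem{GL} M.~Green and R.~Lazarsfeld, \textit{Special divisors on curves on
a $K3$ surface}, Invent. Math. \textbf{89} (1987), 357--370.

\bibitem{hab} R.~Haburcak, \textit{Harmonically lifting linear series from
curves to $K3$ surfaces}, arXiv:2610.40074.

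\bibitem{HL} D.~Huybrechts and M.~Lehn, \textit{The geometry of moduli spaces
of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{HO} J.-M.~Hwang and K.~Oguiso, \textit{Characteristic foliation on
the discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer. J.
Math. \textbf{131} (2009), 981--1007.

\bibitem{kn} A.~L.~Knutsen, \textit{On two conjectures for curves on $K3$
surfaces}, Internat. J. Math. \textbf{20} (2009), 1547--1560.

\bibitem{LM} H.~Lange and G.~Martens, \textit{On the gonality sequence of an
algebraic curve}, Manuscripta Math. \textbf{137} (2012), 457--473.

\bibitem{laz} R.~Lazarsfeld, \textit{Brill-Noether-Petri without
degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem{LC} M.~Lelli-Chiesa, \textit{Generalized Lazarsfeld-Mukai bundles and
a conjecture of Donagi and Morrison}, with an appendix joint with
A.~L.~Knutsen, Adv. Math. \textbf{268} (2015), 529--563.

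\bibitem{mar} E.~Markman, \textit{Brill-Noether duality for moduli spaces of
sheaves on $K3$ surfaces}, J. Algebraic Geom. \textbf{10} (2001), 623--694.

\bibitem{MT} T.~S.~Motzkin and O.~Taussky, \textit{Pairs of matrices with
property $L$. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{muk} S.~Mukai, \textit{Symplectic structure of the moduli space of
sheaves on an abelian or $K3$ surface}, Invent. Math. \textbf{77} (1984),
101--116.

\bibitem{PR} K.~Paranjape and S.~Ramanan, \textit{On the canonical ring of a
curve}, in: Algebraic geometry and commutative algebra, Vol.~II, Kinokuniya,
1988, 503--516.

\bibitem{reid} M.~Reid, \textit{Special linear systems on curves lying on a
$K3$ surface}, J. London Math. Soc. (2) \textbf{13} (1976), 454--458.

\bibitem{S-D} B.~Saint-Donat, \textit{Projective models of $K3$ surfaces},
Amer. J. Math. \textbf{96} (1974), 602--639.

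\bibitem{sha} I.~Shatova, \textit{Brill-Noether generality of curves and $K3$
surfaces}, arXiv:2601.14709.

\end{thebibliography}

\vspace{.5cm}

\noindent \textit{Mathematics Subject Classification:} 14H51 (14J28, 14J60).

\end{document}
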